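# The Shannon Limit of Receiver Quantization in Fading Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the capacity of a fading channel whose receiver digitizes each coherence block with $b$ bits per real degree of freedom. The quantizer may be any vector quantizer and may depend on the channel state, the codebook and its own past outputs. The code and the decoder are unrestricted. For Rayleigh fading, we prove that the supremum of the capacity over all coherence times is
$$\mathrm E\left[\log(1+\mathsf{SNR})-\log(1+4^{-b}\,\mathsf{SNR})\right]$$
plus a remainder that is doubly exponentially small in $b$. A construction shows that a doubly exponential remainder is really present. The upper bound extends, with reverse water-filling, to multiantenna and multicarrier channels. For every scalar fading law with finite mean SNR, we determine the capacity loss to first order, both for each coherence time and for the best one. Without fading, the same upper bound holds, with a remainder negligible compared with the loss, until the quantizer dimension is exponential in $b$. In particular, Gaussian input is optimal to all orders in $4^{-b}$ for the Gaussian channel with an oblivious relay. The converses rest on an entropy power inequality in which the noise need only be unbiased.

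## I. Introduction

A digital receiver sees the channel only through its analog-to-digital converter (ADC). Zhou, Pang and Zhang [1] showed that a Gaussian codebook, a scalar quantizer and a nearest neighbor decoder achieve the rate
$$\log(1+\mathsf{SNR})-\log(1+\gamma\,\mathsf{SNR}).\tag{1}$$
For the best uniform quantizer, $\gamma$ is its normalized mean square error (MSE). They noted that (1) is only an achievable rate, and suggested that other quantization mechanisms might ease the resolution bottleneck.

This paper asks how much of the loss in (1) is unavoidable. Rate distortion theory limits the normalized MSE to $4^{-b}$, but this does not answer the question. An ADC need not reproduce its input, and the transmitter need not look Gaussian. On an unfaded channel, a quantizer of large dimension can decode an inner code and lose almost nothing. We show that under fading, every joint design of code, quantizer and decoder is limited by (1) with $\gamma=4^{-b}$, up to a negligible term.

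### A. Related Work on Quantization at Communication Receivers

Capacity results with output quantization mostly concern scalar quantizers with few levels [2]–[4].

With $\gamma=4^{-b}$, (1) is the Gaussian information bottleneck function [5]. It is the rate of a Gaussian codebook when the quantizer is *oblivious*, that is, ignorant of the codebook [6], [7]. Its scalar and multiantenna fading versions were evaluated in [8] and [9], again for Gaussian input and an oblivious quantizer. These are the results closest to ours, and our converse removes both of their assumptions.

Neither assumption is harmless. A quantizer that knows the code can decode it. Even with an oblivious quantizer, binary input can outperform Gaussian input [6].

### B. Related Work in Quantization Theory and Entropy Inequalities

Zador's theorem gives the high-resolution MSE in each dimension [10], [11]. For fixed distributions, the information lost by fine quantization is studied in [12]. A capacity converse must also allow the input to change with the resolution.

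For an arbitrary input, Courtade [13] bounds the information lost by a quantizer in terms of the entropy power of that input. The bound vanishes for discrete inputs, and hence for every codebook. We use instead the entropy of the conditional mean, for which Atalik, Köse and Gastpar [14] gave a change-of-variables formula. Entropy power inequalities under other dependence conditions appear in [15]. Our proof uses the I-MMSE identity [16], in the spirit of [17].

### C. This Work

*1) Problem:* The ADC maps each coherence block of $T$ symbols to an index of fixed rate. We seek the capacity $C_T(b)$, optimized over codes, quantizers and decoders, and its supremum $C_*(b)$ over $T$.

*2) Method:* We show that an input can reduce the quantization loss at one SNR only if its output is visibly non-Gaussian at a slightly higher SNR. Under fading, that higher SNR also occurs, and the non-Gaussianity costs rate there. The cost offsets the gain in every dimension.

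*3) Summary of Contribution:*

- Sec. III proves an entropy power inequality for unbiased noise (Theorem 2) and a converse for arbitrary inputs and quantizers (Theorem 3).
- Sec. IV contains the main result (Theorem 4). It determines $C_*(b)$ for Rayleigh fading up to $\exp(-\Omega(2^{b/2}))$, for any numbers of antennas and subbands. In the scalar case, the true remainder is at least $\exp(-O(2^b))$ (Corollary 6).
- Sec. V gives the first-order loss for arbitrary scalar fading (Theorem 7).
- Sec. VI treats the unfaded channel and the oblivious relay (Theorem 9).

*Notation:* Logarithms are natural, $[x]^+=\max(x,0)$, and $\|\cdot\|$ is the Euclidean or Frobenius norm. We write $\mathrm E[X;\mathcal A]=\mathrm E[X\mathbf 1_{\mathcal A}]$. For $M\in\mathbb R^n$, the conditional entropy power is $N(M|Q)=e^{2h(M|Q)/n}/(2\pi e)$. From now on, $\gamma=4^{-b}$.

## II. Preliminaries

### A. Channel and Quantizer

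In block $j=1,\dots,J$, the received signal is
$$Y_j=H_jX_j+Z_j,\qquad X_j\in\mathbb C^{d\times T}.$$
The noise entries are i.i.d. $\mathcal N_{\mathbb C}(0,1)$. The matrices $H_j$ are i.i.d. and known only at the receiver. The power constraint is $J^{-1}\sum_j\mathrm E\|X_j\|^2\le dT$. We consider two models.

- *Scalar fading:* $d=m=1$, and $S=|H|^2$ has any law with $0<\mathrm E[S]<\infty$.
- *Rayleigh fading:* $H$ is block diagonal, with $L$ independent $N_r\times N_t$ subband matrices having i.i.d. $\mathcal N_{\mathbb C}(0,\rho)$ entries. Here $d=LN_t$ and $m=L\min(N_t,N_r)$.

Let $s_1,\dots,s_m$ be the squared singular values of $H$, listed by subband. The unquantized capacity is $C=\mathrm E\sum_i\log(1+s_i)$ [18].

The quantizer has rate $R=2mb\log2$ nats per symbol, where $b>0$. Its output is
$$Q_j=q_j(Y_j,H_j,\Pi_j)\in\{1,\dots,\lfloor e^{TR}\rfloor\},\qquad \Pi_j=(H^{j-1},Q^{j-1}),$$
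where the $q_j$ are arbitrary measurable maps. This includes gain control, adaptive thresholds, analog combining, modulo ADCs, and sigma-delta loops that are reset between blocks. The decoder observes $(Q^J,H^J)$.

Let $C_T(b)$ be the supremum of the rates per symbol achievable as $J\to\infty$, and let $C_*(b)=\sup_TC_T(b)$. It is essential that analog samples are not stored from one block to the next. Otherwise the ADC could decode the whole message.

### B. Reduction to One Block

Let $\mathsf{mmse}_n(b)$ be the least MSE per coordinate in quantizing $\mathcal N(0,I_n)$ with at most $2^{nb}$ points. We use the following standard facts [10], [11]:
$$\mathsf{mmse}_n(b)\ge4^{-b}=\lim_{n\to\infty}\mathsf{mmse}_n(b),\qquad \lim_{b\to\infty}4^b\,\mathsf{mmse}_n(b)=z_n,\qquad \lim_{n\to\infty}z_n=1.\tag{2}$$

**Proposition 1:** *Let $X$ denote a one-block input independent of $H$, and let $Q=q(Y,H)$ have rate $R$.*

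*(i) If $\mathrm E\|X\|^2\le dT$, then $C_T(b)\ge I(X;Q|H)/T$. In particular, if $b_i(H)\ge0$ and $\sum_ib_i\le mb$, then*
$$C_T(b)\ge\mathrm E\sum_i\log\frac{1+s_i}{1+s_i\,\mathsf{mmse}_{2T}(b_i)}.\tag{3}$$

*(ii) Suppose that constants $\bar C$ and $\beta\ge0$ satisfy*
$$I(X;Q|H)\le T\bar C+\beta(\mathrm E\|X\|^2-dT)$$
*for all $q$ and all $X$ of finite energy. Then $C_T(b)\le\bar C$.*

*Proof:* The first claim is the coding theorem for the memoryless channel $X\to(Q,H)$. For (3), use i.i.d. Gaussian input and apply an MSE-optimal quantizer to the output of each eigenmode. The input of mode $i$ can then be estimated with MSE $(1+s_i\mathsf{mmse}_{2T}(b_i))/(1+s_i)$. The maximum entropy bound gives (3).

For (ii), let $W$ be the message. Since $(H_j,Z_j)$ is independent of $(W,X_j,\Pi_j)$,
$$I(W;Q^J,H^J)=\sum_jI(W;Q_j|H_j,\Pi_j)\le\sum_jI(X_j;Q_j|H_j,\Pi_j).$$
Apply the hypothesis for each value of $\Pi_j$, average, and use Fano's inequality. ∎

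### C. Non-Gaussianity of the Output

For fixed $H$, the singular value decomposition leads to the real model
$$Y=\Sigma^{1/2}U+Z,\qquad\Sigma=\mathrm{diag}(s_1,\dots,s_n),\quad Z\sim\mathcal N(0,I_n),\tag{4}$$
where $U$ is independent of $Z$ and $\mathrm E\|U\|^2<\infty$. Put
$$a_i=\frac{s_i}{1+s_i},\qquad p_i=\mathrm E[U_i^2]-1,\qquad\Delta(\Sigma)=D\big(P_Y\,\|\,\mathcal N(0,I+\Sigma)\big).$$
Expanding the divergence gives
$$I(U;Y)=h(Y)-\frac n2\log(2\pi e)=\frac12\sum_i\big[\log(1+s_i)+a_ip_i\big]-\Delta(\Sigma).\tag{5}$$
In particular, $\Delta(\Sigma)$ is finite. For fixed $U$, it is nondecreasing in each $s_i$, by data processing.

## III. A Converse for Arbitrary Inputs and Quantizers

### A. An Entropy Power Inequality for Unbiased Noise

**Theorem 2:** *Let $V,M\in\mathbb R^n$ be square integrable, with $\mathrm E[V|M,Q]=M$ and $h(M|Q)$ finite. Let $\sigma^2=\mathrm E\|V-M\|^2/n>0$. Then*
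$$I(V;M|Q)\ge\frac n2\log\left(1+\frac{N(M|Q)}{\sigma^2}\right).\tag{6}$$

*Proof:* Let $G_t=(Q,\sqrt tM+Z')$, where $Z'$ is an independent standard normal vector. Put
$$\hat M=\mathrm E[M|G_t],\qquad \hat M_1=\mathrm E[M|G_t,V],$$
$$e(t)=\tfrac1n\mathrm E\|M-\hat M\|^2,\qquad e_1(t)=\tfrac1n\mathrm E\|M-\hat M_1\|^2.$$
The I-MMSE identity [16] states that $I(M;G_t|Q)=\frac n2\int_0^te$ and $I(M;G_t|Q,V)=\frac n2\int_0^te_1$. Since $V-(M,Q)-G_t$ is a Markov chain,
$$I(V;M|Q)\ge I(V;G_t|Q)=\frac n2\int_0^t(e-e_1).\tag{7}$$

The difference $V-M$ is orthogonal to every square integrable function of $(M,G_t)$. Therefore $\mathrm E\|V-\hat M\|^2=n(\sigma^2+e)$ and
$$\mathrm E\langle V-\hat M,\hat M_1-\hat M\rangle=\mathrm E\langle V-\hat M,M-\hat M\rangle=ne.$$
Also, $\mathrm E\|\hat M_1-\hat M\|^2=n(e-e_1)$. The Cauchy–Schwarz inequality gives $e-e_1\ge e^2/(\sigma^2+e)$.

Now let $N_t=N(M|G_t)=N(M|Q)\exp(-\int_0^te)$. By the maximum entropy bound, $N_t\le e(t)\le1/t$. Hence
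$$e-e_1\ge\frac{eN_t}{\sigma^2+N_t}=-\frac{\mathrm d}{\mathrm dt}\log(\sigma^2+N_t).$$
Substitute this into (7) and let $t\to\infty$. ∎

*Remark:* Take $V=U$ and $M=\mathrm E[U|Y]$. Then any $b$-bit quantizer loses at least $\frac12\log(1+\gamma N(M)/\sigma^2)$ nats per real dimension. This bound is nontrivial for finite constellations. For Gaussian input, $N(M)/\sigma^2$ is the SNR, and we recover the loss in (1).

### B. The Price of Reducing the Quantization Loss

**Theorem 3:** *In the model (4), let $U-Y-Q$ be a Markov chain with $I(Y;Q)<\infty$. Let $0<\nu\le\min_is_i$, $u\ge1$ and $0<\theta<1$. Define $\lambda=\nu/(1+\nu)$, and define $\Sigma'$ by $I+\Sigma'=(I+\Sigma)/(1-\theta)$. Then*
$$\begin{aligned}I(U;Q)\le{}&\frac12\sum_i\Big[\log\frac{1+s_i}{1+\nu}+\beta_ip_i\Big]+\lambda\Big[I(Y;Q)-\frac12\sum_i\log\frac{s_i}\nu\Big]\\&-\Delta(\Sigma)+\frac{4\lambda u}{\theta^2}\Delta(\Sigma')+\frac n2e^{-u},\end{aligned}\tag{8}$$
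*where $\beta_i\in[0,1]$ depends only on $(s_i,\nu,u)$.*

*Proof:* Write $\eta=e^{-u}$, $A=\mathrm{diag}(a_i)$, $\Delta=\Delta(\Sigma)$ and $\Delta'=\Delta(\Sigma')$. Define
$$\tilde U=(I+\Sigma)^{1/2}U,\qquad\Xi=\tilde U-A^{1/2}Y=(I+\Sigma)^{-1/2}(U-\Sigma^{1/2}Z).$$
If $U$ were standard normal, $\Xi$ would be standard normal and independent of $Y$. In general, let $\mu=\mathrm E[\Xi|Y]$ and $K=\mathrm{Cov}(\Xi|Y)$. Let $x_1,\dots,x_n\ge-1$ be the eigenvalues of the random matrix $K-I$. Computing $\mathrm E\|\Xi\|^2$ in two ways gives
$$\mathrm E\sum_kx_k=\sum_i(1-a_i)p_i-\mathrm E\|\mu\|^2.\tag{9}$$

*Step 1: The posterior is controlled by $\Delta'$.* Let $\tau=\theta/(1-\theta)$, and add the observation $Y^+=\sqrt\tau\tilde U+Z'$ with independent standard normal noise. A rotation in each coordinate pair turns $(Y,Y^+)$ into the output of (4) at $\Sigma'$, together with independent noise. Thus the divergence of $(Y,Y^+)$ from its law under standard normal input is $\Delta'$.

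Given $Y$, the vector $Y^+$ is an invertible affine function of $\sqrt\theta\,\Xi+\sqrt{1-\theta}\,Z'$. The latter has conditional mean $\sqrt\theta\mu$ and conditional covariance $I+\theta(K-I)$. Put $\psi(x)=x-\log(1+x)$. The chain rule and the maximum entropy bound yield
$$\Delta'-\Delta\ge\frac12\mathrm E\Big[\theta\|\mu\|^2+\sum_k\psi(\theta x_k)\Big].$$

The function $\psi(x)/x^2=\int_0^1t(1+tx)^{-1}\mathrm dt$ is decreasing and equals $1/2$ at zero. For $x\ge0$, this gives $\psi(x/(1+\eta))\le\psi(x)\le\theta^{-2}\psi(\theta x)$. For $-1\le x<0$, it gives
$$\psi\Big(\frac x{1+\eta}\Big)\le x^2\psi\Big(\frac{-1}{1+\eta}\Big)\le ux^2\le\frac{2u}{\theta^2}\psi(\theta x),$$
where we used $\log(1+\eta)\le1/(1+\eta)$. Consequently,
$$\mathrm E\Big[\frac12\|\mu\|^2+\sum_k\psi\Big(\frac{x_k}{1+\eta}\Big)\Big]\le\frac{4u}{\theta^2}(\Delta'-\Delta).\tag{10}$$

*Step 2: The entropy of a regularized conditional mean.* Let $Z''$ be standard normal and independent of $(U,Y,Q)$. Define
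$$V=\tilde U+\eta A^{1/2}Y+\sqrt\eta Z'',\qquad M=\mathrm E[V|Y]=F(Y).$$
Then $\mathrm{Cov}(V|Y)=K+\eta I$. Differentiating Bayes' formula shows that $y\mapsto\mathrm E[U|Y=y]$ has Jacobian $\mathrm{Cov}(U|Y=y)\Sigma^{1/2}$. Hence $F$ has Jacobian $(K+\eta I)A^{1/2}$.

The map $A^{1/2}F$ has a symmetric positive definite Jacobian, so $F$ is injective. A change of variables, as in [14], gives
$$h(M)=h(Y)+\frac12\sum_i\log a_i+\mathrm E\log\det(K+\eta I).$$
All these terms are finite. Put $\chi=\mathrm E\sum_kx_k/(1+\eta)$ and $\sigma^2=\mathrm E\|V-M\|^2/n=(1+\eta)(1+\chi/n)$. Then
$$\mathrm E\log\det(K+\eta I)=n\log(1+\eta)+\chi-\mathrm E\sum_k\psi\Big(\frac{x_k}{1+\eta}\Big),$$
and $n\log\sigma^2\le n\log(1+\eta)+\chi$. Combining these relations with (5), (9) and (10), we obtain
$$\begin{aligned}h(M)-\frac n2\log(2\pi e\sigma^2)&\ge\frac12\sum_i[\log s_i+\alpha_ip_i]-\Delta-\frac{4u}{\theta^2}(\Delta'-\Delta)\\&\ge\frac12\sum_i[\log s_i+\alpha_ip_i]-\frac{4u}{\theta^2}\Delta',\end{aligned}\tag{11}$$
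where $\alpha_i=a_i+(1-a_i)/(1+\eta)\le1$.

*Step 3: The information lost by the quantizer.* The Markov property gives $\mathrm E[V|M,Q]=M$. Also, $h(M|Q)=h(M)-I(Y;Q)$. Since $V-(U,Y)-Q$ is a Markov chain,
$$I(V;M|Q)\le I(U;Y|Q)+I(V;Y|U,Q)\le I(U;Y|Q)+I(V;Y|U).$$
The last term equals $\frac12\sum_i\log(1+\eta a_i)\le n\eta/2$.

Apply Theorem 2, and bound the convex function $\log(1+e^w)$ by its tangent at $w=\log\nu$. This gives
$$I(U;Y|Q)+\frac{n\eta}2\ge\frac n2\log(1+\nu)+\lambda\Big[h(M)-I(Y;Q)-\frac n2\log(2\pi e\sigma^2\nu)\Big].$$
Insert this bound, (11) and (5) into $I(U;Q)=I(U;Y)-I(U;Y|Q)$. The result is (8) with $\beta_i=a_i-\lambda\alpha_i$. These coefficients lie in $[0,1]$ because $\lambda\le a_i$. ∎

## IV. Capacity under Rayleigh Fading

### A. The Capacity to All Orders

For $\mathbf s=(s_1,\dots,s_m)$, define the water level $\nu$ by $\sum_i[\log(s_i/\nu)]^+=R$. Let
$$I_G(\mathbf s)=\sum_{i=1}^m\Big[\log\frac{1+s_i}{1+\nu}\Big]^+,\qquad C_G(b)=\mathrm E[I_G(\mathbf s)].$$
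In the scalar case, $\nu=\gamma S$, so $C_G(b)$ is the average of (1).

**Theorem 4:** *For Rayleigh fading, let $\delta=4^{-b}(1+\rho)^2/\rho$, and suppose that $120m^2\delta\le1$. Then*
$$C_G(b)\le C_*(b)\le C_G(b)+c\exp\Big(-\frac12(120m^2\delta)^{-1/4}\Big),\tag{12}$$
*where $c$ depends only on $(N_t,N_r,L)$.*

*Proof:* For the lower bound, take $b_i=[\log(s_i/\nu)]^+/(2\log2)$ in (3). Let $T\to\infty$, and use (2) and dominated convergence.

For the upper bound, fix $T$, an input $X$ of finite energy, and a quantizer. Let $v_1,\dots,v_m$ be the right singular vectors of $H$. Let $U$ consist of the real and imaginary parts of $\sqrt2\,v_i^*X$.

Given $H$, we have the model (4) with $n=2mT$, each $s_i$ being repeated $2T$ times. Any remaining components of the received signal are independent noise, which only randomizes the quantizer. Thus the mutual information between $X$ and $Q$ is $I(U;Q)$. We write $\Delta(\mathbf s)$ for the divergence, which also depends on $(v_i)$. Set
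$$u=(120m^2\delta)^{-1/4}\ge1,\qquad t=\frac\rho m,\qquad\theta=\frac t{1+u\rho+t}.$$
The equation for the water level implies $\nu\le\gamma s_{\max}$.

*States with $s_{\max}\le u\rho$.* Here $\nu\le\gamma u\rho\le t$. Raise each $s_i$ to $\tilde s_i=\max(s_i,\nu)$. The actual output is a degraded version of the enhanced output $\tilde Y$. Hence $U-\tilde Y-Q$ is a Markov chain, and
$$I(\tilde Y;Q)\le TR=T\sum_{i=1}^m\log(\tilde s_i/\nu).$$
Apply Theorem 3 to the enhanced channel. The higher SNRs in that theorem satisfy
$$\tilde s_i'=\tilde s_i+\frac{t(1+\tilde s_i)}{1+u\rho}\le s_i+2t.$$
Moreover, $\theta^{-1}\le2mu(1+1/\rho)$, so
$$4\lambda u\theta^{-2}\le16m^2u^4\delta=\tfrac2{15}<e^{-2}.$$
By the monotonicity of $\Delta$,
$$\begin{aligned}I(U;Q)\le{}&TI_G(\mathbf s)+\sum_{i=1}^m\beta_i(\mathbf s)\big(\mathrm E_X\|v_i^*X\|^2-T\big)\\&-\Delta(\mathbf s)+e^{-2}\Delta(\mathbf s+2t\mathbf 1)+T\varepsilon(\mathbf s),\end{aligned}\tag{13}$$
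with $\varepsilon(\mathbf s)=me^{-u}$.

*States with $s_{\max}>u\rho$.* Use $I(U;Q)\le I(U;Y)$ and (5). Since $\sum_i\log(1+s_i)-I_G(\mathbf s)\le m\nu$, inequality (13) holds with $\beta_i=a_i$ and $\varepsilon(\mathbf s)=m\gamma s_{\max}$.

*Averaging.* In each subband, the right singular vectors, taken with random phases, are uniformly distributed and independent of $\mathbf s$. The ordered eigenvalues of a subband have density proportional to [18]
$$\prod_is_i^{|N_r-N_t|}e^{-s_i/\rho}\prod_{i<k}(s_i-s_k)^2.$$
A common positive shift preserves the differences and does not decrease the powers. The joint density $f$ of $\mathbf s$ therefore satisfies $f(\mathbf s)\le e^2f(\mathbf s+2t\mathbf 1)$. It follows that
$$\mathrm E[\Delta(\mathbf s+2t\mathbf 1)]\le e^2\,\mathrm E[\Delta(\mathbf s)]<\infty,$$
where finiteness follows from (5). Thus the two divergence terms in (13) have a nonpositive total mean.

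For a mode in a given subband, the mean of $\|v_i^*X\|^2$ is the energy sent in that subband divided by $N_t$. By symmetry among the subbands, the power term in (13) averages to $\beta(\mathrm E\|X\|^2-dT)$. The constant $\beta\ge0$ depends on neither the input nor the quantizer.

Finally, $\xi=\|H\|^2/\rho$ is a sum of $LN_tN_r$ independent unit exponentials, and $s_{\max}\le\rho\xi$. Since $\gamma\rho\le1$,
$$\mathrm E[\varepsilon(\mathbf s)]\le me^{-u}+m\,\mathrm E[\xi e^{\xi/2}]\,e^{-u/2}\le ce^{-u/2}.$$
Proposition 1(ii) completes the proof. ∎

*Remark:* The upper bound allows the transmit antennas to cooperate, whereas the lower bound uses independent inputs. Hence (12) also holds for the sum capacity of the multiple-access channel with $N_t$ single-antenna users of equal power.

### B. The Remainder Cannot Be Removed

A quantizer that knows the code can gain by decoding in the strongest channel states.

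**Proposition 5:** *For scalar fading and any $s_0>0$ with $\log(1+s_0)\le R$,*
$$C_*(b)\ge\mathrm E\Big[\log\frac{1+S}{1+\gamma S};\,S<s_0\Big]+\log(1+s_0)\Pr(S\ge s_0).\tag{14}$$

*Proof:* Fix $0<P<1$, $0<R_0<\log(1+Ps_0)$ and $T_0$. Let $T\to\infty$ through multiples of $T_0$. Draw an input alphabet of $\lfloor e^{TR_0}\rfloor$ independent $\mathcal N_{\mathbb C}(0,PI_T)$ vectors, and let $X$ be uniform on it.

If $S\ge s_0$, the quantizer outputs the maximum likelihood index. By the random coding theorem and Fano's inequality, the mutual information, averaged over alphabets, is $TR_0-o(T)$.

If $S<s_0$, the quantizer applies the MSE-optimal quantizer for the Gaussian output to each group of $T_0$ symbols. Let $\iota$ be the information density of this quantized channel under Gaussian input. Jensen's inequality, applied to the unsent alphabet vectors, bounds the average mutual information below by
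$$-\mathrm E\log\big(e^{-\iota}+\lfloor e^{TR_0}\rfloor^{-1}\big).$$
By the law of large numbers and the argument for (3), this is at least
$$T\min\Big\{R_0,\ \log\frac{1+PS}{1+PS\,\mathsf{mmse}_{2T_0}(b)}\Big\}-o(T).$$

The mutual information per symbol lies in $[0,R_0]$, and the alphabet meets the power constraint with probability tending to one. After averaging over $S$, some admissible alphabet therefore attains these rates up to $o(1)$. Let $T_0\to\infty$, $R_0\to\log(1+Ps_0)$ and $P\to1$. ∎

**Corollary 6:** *For scalar Rayleigh fading with fixed $\rho$, there are $c_1,c_2>0$ such that, for all large $b$,*
$$\exp(-c_12^b)\le C_*(b)-\mathrm E\Big[\log\frac{1+S}{1+4^{-b}S}\Big]\le\exp(-c_22^{b/2}).$$

*Proof:* The upper bound follows from Theorem 4. The right side of (14) exceeds $C_G(b)$ by
$$\mathrm E\Big[\log(1+\gamma S)-\log\frac{1+S}{1+s_0};\,S\ge s_0\Big]\ge e^{-s_0/\rho}\Big[\log(1+\gamma s_0)-\frac\rho{s_0}\Big].$$
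For $s_0=2^{b+1}\sqrt\rho$ and large $b$, the last bracket is at least $2^{-b}\sqrt\rho$. ∎

## V. Asymptotic Analysis: Arbitrary Fading and Coherence Time

**Theorem 7:** *For scalar fading, let $\bar s\in(0,\infty]$ be the essential supremum of $S$. As $b\to\infty$,*
$$4^b\big(C-C_*(b)\big)\to\mathrm E[S;\,S<\bar s],\tag{15}$$
*and, for each $T$,*
$$C-C_T(b)=(1+o(1))\,\mathrm E[S]\,\mathsf{mmse}_{2T}(b).\tag{16}$$
*If $\Pr(S=\bar s)=0$, then (16) holds uniformly in $T$.*

*Proof:* Remove the phase of $H$ from $Y$, so that $U$ does not depend on $H$. Write $\Delta(s)=\Delta(sI)$.

For (15), fix $0<s_0<s_1<\bar s$. Put
$$\kappa=\Pr(S\ge s_1)>0,\qquad\theta=1-\frac{1+s_0}{1+s_1},\qquad u=\frac{\kappa\theta^2}{4\gamma s_0}.$$
For large $b$, we have $u\ge1$. Apply (8) with $\nu=\gamma S$ when $0<S\le s_0$, and apply (5) otherwise. The positive divergence term is at most $\kappa\Delta(s_1)\le\mathrm E[\Delta(S)]$. Proposition 1(ii) gives
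$$C_*(b)\le C-\mathrm E[\log(1+\gamma S);\,S\le s_0]+e^{-u}.$$
Letting $b\to\infty$ and then $s_0\uparrow\bar s$ proves the converse part of (15). Achievability follows from (3) if $\bar s=\infty$, and from (14) with $s_0=\bar s$ otherwise.

For (16), inequality (3) gives $C-C_T(b)\le\mathrm E[S]\,\mathsf{mmse}_{2T}(b)$. The converse is proved in Appendix A.

For uniformity, fix $\epsilon>0$, and choose $n_0$ with $z_n<1+\epsilon$ for all $n\ge n_0$. Every $n\ge n_0$ is a sum of integers in $[n_0,2n_0)$. Product quantizers then give $\mathsf{mmse}_n(b)\le(1+\epsilon)\gamma$ for all $n\ge n_0$, once $b$ is large. Use (15) when $2T\ge n_0$, and use (16) for the finitely many other values of $T$. ∎

*Remark:* In [1], minimizing the MSE was shown to maximize one particular achievable rate. By (16), Gaussian input with an MSE-optimal quantizer attains the Shannon capacity to first order. The best scalar quantizer has $z_1=\sqrt3\pi/2$ [10]. Hence, if $\Pr(S=\bar s)=0$, no mechanism can asymptotically save more than $\frac12\log_2z_1\approx0.72$ bit of resolution over it.

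## VI. The Unfaded Channel and the Oblivious Relay

Now let $S\equiv\rho$. No higher SNR occurs, and the limit in (15) is zero. For a quantizer of limited dimension, the following lemma takes the place of fading.

**Lemma 8:** *For each $s>0$, there is $c\ge1$ with the following property. For all $n$ and $u\ge1$, there is $\theta\in(0,1)$ with $\theta^{-2}\le cnu^5$ such that every input in (4) satisfies*
$$\Delta(s'I)\le c\,\Delta(sI)+cne^{-u},\qquad 1+s'=\frac{1+s}{1-\theta}.$$

*Proof:* See Appendix B. ∎

The capacity with an oblivious relay of rate $R$ is $C_{\rm obl}(b)=\sup I(X;Q|\Omega)$ [6], [7]. Here $X\in\mathbb C$, $\Omega$ is a time-sharing variable, and $X-(Y,\Omega)-Q$ is a Markov chain. The constraints are $\mathrm E|X|^2\le1$ and $I(Y;Q|\Omega)\le R$.

**Theorem 9:** *There are $c_1,c_2>0$, depending only on $\rho$, such that for all $T$ and $b$,*
$$C_T(b)\le\log\frac{1+\rho}{1+4^{-b}\rho}+c_1\exp\big(-c_2(4^b/T)^{1/6}\big),\tag{17}$$
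$$0\le C_{\rm obl}(b)-\log\frac{1+\rho}{1+4^{-b}\rho}\le c_1\exp\big(-c_22^{b/3}\big).\tag{18}$$

*Proof:* Take $n=2T$ and $\nu=\gamma\rho$. With $c$ from Lemma 8, set $u=(4c^2\nu n)^{-1/6}$. If $u<1$, the upper bounds follow from the unquantized capacity by enlarging $c_1$.

Otherwise, $4\lambda u\theta^{-2}\le1/c$, so the second line of (8) is at most $\frac32ne^{-u}$. Proposition 1(ii) gives (17).

The resulting inequality is affine in the input power and in $I(Y;Q)$, with nonnegative coefficients. Taking $T=1$ and averaging over $\Omega$ gives the upper bound in (18). The lower bound is attained by Gaussian input and a Gaussian test channel [5], [6]. ∎

*Remark:* By (17), the loss is at least $(1-o(1))4^{-b}\rho$ whenever $T=o(4^b/b^6)$. In the other direction, codes of rate $C-O(\sqrt{\log T/T})$ and error probability at most $1/T$ exist [19]. A quantizer that decodes such a code loses $o(4^{-b})$ when $T/(b\,16^b)\to\infty$. The dimension needed to beat the Gaussian formula to first order is therefore $2^{\Theta(b)}$.

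## VII. Concluding Remarks

With $\gamma=4^{-b}$, the rate formula of [1] is the Shannon limit of blockwise receiver quantization in Rayleigh fading, to all orders in $\gamma$. Non-Gaussian signaling and knowledge of the codebook at the ADC together gain only a doubly exponentially small amount.

The converses are high-resolution results, and their constants are too large to be informative at a few bits. Three questions remain open here.

- The exponent of the remainder in Corollary 6 lies between the orders $2^{b/2}$ and $2^b$.
- Without fading, the critical dimension lies between $4^b$ and $16^b$, up to powers of $b$.
- With several antennas, the converse covers a separate ADC at each antenna, but the matching scheme quantizes the antennas jointly.

## Appendix A: Proof of the Converse Part of (16)

Fix $n=2T$, and let $\beta=\mathrm E[S/(1+S)]$. By (5),
$$TC+\beta(\mathrm E\|X\|^2-T)-I(X;Q|H)=\mathrm E[\Delta(S)]+I(U;Y|Q,H).$$
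By Proposition 1(ii), it suffices to show that $4^b$ times the right side has lower limit at least $Tz_n\mathrm E[S]$ along every sequence of inputs and quantizers with $b\to\infty$.

We may pass to a subsequence on which this quantity has a finite limit. Then $\mathrm E[\Delta(S)]\to0$, so $\Delta(s)\to0$ for some $s>0$. Pinsker's inequality and characteristic functions show that $U$ converges in law to $\mathcal N(0,I)$. By Fatou's lemma, it is enough to prove that, for each fixed $H$ with $|H|^2=s>0$,
$$\liminf_{b\to\infty}4^bI(U;Y|Q)\ge\tfrac n2sz_n.\tag{19}$$

Let $a=s/(1+s)$. The posteriors $P_y$ of $U$ form an exponential family with log-partition function
$$\varphi(y)=\log\mathrm E\exp\big(\sqrt s\langle U,y\rangle-s\|U\|^2/2\big).$$
The integrand and its $y$-derivatives are bounded and continuous in $U$, locally uniformly in $y$. Hence $\varphi$ converges to $a\|y\|^2/2$ plus a constant, locally uniformly with all derivatives. The density of $Y$ converges locally uniformly to the density $f$ of $\mathcal N(0,(1+s)I)$.

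Fix a ball $\mathcal B$ and $0<\epsilon<1/2$. For large $b$, $\nabla^2\varphi\succeq(1-\epsilon)aI$ on $\mathcal B$. Let $P^q$ be the law of $U$ given $Q=q$, so that $I(U;Y|Q)=\mathrm E[D(P_Y\|P^Q)]$.

For a small constant $r>0$, call $y\in\mathcal B$ *good* if $D(P_y\|P^{q(y)})\le r$. For $y,y'\in\mathcal B$,
$$\int\sqrt{\mathrm dP_y\,\mathrm dP_{y'}}=\exp\Big(\varphi\Big(\frac{y+y'}2\Big)-\frac{\varphi(y)+\varphi(y')}2\Big)\le e^{-(1-\epsilon)a\|y-y'\|^2/8}.$$
Squared Hellinger distance is at most divergence. By the triangle inequality, the good part $\mathcal A$ of any quantizer cell has diameter $O(\sqrt r)$, uniformly in $b$.

Condition on $Y\in\mathcal A$. Let $\bar y$ be the mean of $Y$, let $v=\mathrm E\|Y-\bar y\|^2=O(r)$, and let $\bar P=\mathrm E[P_Y]$. Then
$$\mathrm E[D(P_Y\|P^q)]\ge\mathrm E[D(P_Y\|\bar P)]=\mathrm E[D(P_Y\|P_{\bar y})]-D(\bar P\|P_{\bar y}).$$
The first term on the right is at least $(1-\epsilon)av/2$. The second is at most $\chi^2(\bar P\|P_{\bar y})=\mathrm E[g(Y-\bar y,Y'-\bar y)]$, where $Y'$ is an independent copy of $Y$ and
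$$g(w,w')=\exp\big(\varphi(\bar y+w+w')-\varphi(\bar y+w)-\varphi(\bar y+w')+\varphi(\bar y)\big)-1.$$
This function vanishes when either argument is zero, and both arguments have mean zero. Taylor's formula in each argument gives $\mathrm E[g]=O(v^2)$. For small $r$, the conditional loss is therefore at least $(1-2\epsilon)av/2$.

Let $\mathcal C$ consist of all the points $\bar y$ and a fixed finite $\sqrt{2r/a}$-net of $\mathcal B$. The net accounts for the points that are not good. Thus $|\mathcal C|\le2^{nb}+O(1)$ and
$$I(U;Y|Q)\ge(1-2\epsilon-o(1))\frac a2\int_{\mathcal B}\mathrm{dist}(y,\mathcal C)^2f(y)\,\mathrm dy.$$

Zador's theorem [11, Theorem 6.2] states that the minimum of this integral over $k$-point sets is asymptotic to $c_n\|f\mathbf 1_{\mathcal B}\|_{n/(n+2)}k^{-2/n}$, where $c_n$ depends only on $n$. The same holds with $\mathcal B=\mathbb R^n$, and the coefficient then equals $n(1+s)z_n$. Letting $\epsilon\to0$ and $\mathcal B\uparrow\mathbb R^n$ proves (19). ∎

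## Appendix B: Proof of Lemma 8

The idea is to extrapolate from noisier channels, whose divergences are at most $\Delta(sI)$. Implied constants depend only on $s$.

Let $v=1/(1+s)$ and $w=v(1+z)$. Let $k_z(x,\cdot)$ be the density of $\mathcal N(\sqrt{1-w}\,x,wI)$ with respect to the standard normal measure $\Gamma$. Put $f_z=\mathrm E[k_z(U,\cdot)]$. The integral $\int f_z\log f_z\,\mathrm d\Gamma$ equals $\Delta(s'I)$ at $z=-\theta$. It is at most $\Delta(sI)$ when $v\le w<1$.

Set $B=8(n+u)/(1-v)$, $r=c_0/\sqrt B$ with $c_0>0$ sufficiently small, $\ell=\lceil3u\rceil$ and $\theta=r/(8\ell^2)$. Then $\theta^{-2}=O(nu^5)$.

*Polynomial approximation.* Write $y=\sqrt{1-v}\,x+\sqrt v\,\zeta$, and let $\epsilon=(\sqrt{1-v}-\sqrt{1-w})/\sqrt v=O(|z|)$. The kernel is analytic on the complex disk $|z|\le r$, where
$$\log\frac{k_z}{k_0}=-\frac n2\log(1+z)+\frac{z\|\zeta\|^2-2\epsilon\langle\zeta,x\rangle-\epsilon^2\|x\|^2}{2(1+z)}.$$
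If $\|x\|^2\le B$, then $|k_z|\le\Lambda k_0$ on this disk, with
$$\Lambda=\exp\Big(c'\big(1+r\big|\|\zeta\|^2-n\big|+r|\langle\zeta,x\rangle|\big)\Big),\qquad c'=O(1).$$
For standard normal $\zeta$ and small $c_0$, we have $\mathrm E[\Lambda^2]=O(1)$. By Cauchy's estimates, $k_z$ differs from its Taylor polynomial of degree $\ell$ by at most $2^{-\ell}\Lambda k_0$ on $|z|\le r/2$.

*Extrapolation.* Let $p$ be a real polynomial of degree at most $\ell$. On $[-\theta,r/2]$, Markov's inequality gives $\max|p'|\le(4\ell^2/r)\max|p|$. By the choice of $\theta$, it follows that $|p(-\theta)|\le2\max_{[0,r/2]}|p|$.

By the Hahn–Banach theorem, there is a signed measure $\omega$ on $[0,r/2]$, of total variation at most $2$, with $\int p\,\mathrm d\omega=p(-\theta)$ for all such $p$. Its total mass is $1$. Put $\mathcal E=k_{-\theta}-\int k_z\,\mathrm d\omega$. Then
$$f_{-\theta}-1=\int(f_z-1)\,\mathrm d\omega+\mathrm E[\mathcal E(U,\cdot)],\tag{20}$$
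and $|\mathcal E(x,\cdot)|\le3\cdot2^{-\ell}\Lambda k_0$ whenever $\|x\|^2\le B$.

*Passage to divergence.* Let $\Phi(t)=(1+|t|)\log(1+|t|)-|t|$ and $\Psi(g)=\int\Phi(g)\,\mathrm d\Gamma$. The function $\Phi$ is even and convex, with $\Phi(2t)\le4\Phi(t)$ and $\Phi(t)\le|t|\log(1+|t|)$. For $f\ge0$,
$$\Phi(f-1)\le f\log f-f+1\le3\Phi(f-1).$$
Jensen's inequality, applied to (20), therefore gives
$$\Delta(s'I)\le24\,\Delta(sI)+6\,\mathrm E[\Psi(\mathcal E(U,\cdot))].\tag{21}$$

For $\|x\|^2\le B$, use $\log k_0\le\frac n2\log\frac1v+\frac12\|y\|^2$ and the Cauchy–Schwarz inequality to obtain
$$\Psi(\mathcal E(x,\cdot))\le2^{-\ell}\,\mathrm E_\zeta[3\Lambda\log(1+3\Lambda k_0)]=O(2^{-\ell}B)=O(ne^{-u}).$$

For $\|x\|^2>B$, each kernel $k_z(x,\cdot)$ with $z\in[-\theta,r/2]$ has divergence $O(\|x\|^2)$ from $\Gamma$. Hence $\Psi(\mathcal E(x,\cdot))=O(\|x\|^2)$.

It remains to bound the contribution of these large inputs. Let
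$$\bar Y=\sqrt{1-v}\,U+\sqrt vZ,\qquad g(y)=\tfrac14\|y\|^2\,\mathbf 1\{\|y\|^2>8(n+u)\}.$$
Given $U$, we have $\|\bar Y\|^2\ge(1-v)\|U\|^2$ with probability at least $1/2$. The variational formula for divergence then gives
$$\begin{aligned}\frac{1-v}8\,\mathrm E\big[\|U\|^2;\|U\|^2>B\big]&\le\mathrm E[g(\bar Y)]\le\Delta(sI)+\log\int e^g\,\mathrm d\Gamma\\&\le\Delta(sI)+e^{-(n+u)}\int e^{3\|y\|^2/8}\,\mathrm d\Gamma\\&\le\Delta(sI)+e^{-u},\end{aligned}$$
since the last integral equals $2^n$. Substituting both estimates into (21) proves the lemma. ∎
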